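\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\rd}{\mathrm d}
\newcommand{\MK}{\mathtt{MK}}
\newcommand{\FR}{\mathtt{FR}}
\newcommand{\KFR}{\mathtt{KFR}}
\newcommand{\GG}{\mathtt G}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\Sl}{\mathcal S}
\newcommand{\bv}{\mathbf v}
\newcommand{\bt}{\mathbf t}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fe}{\mathfrak e}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Argmin}{Argmin}
\numberwithin{equation}{section}

\begin{document}
\title[Optimal error estimates for the $\KFR$ splitting scheme]{Unconditional convergence and optimal error estimates for the Kantorovich-Fisher-Rao splitting scheme}
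\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the scheme of Gallou\"et and Monsaingeon, which approximates Kantorovich-Fisher-Rao gradient flows by alternating Monge-Kantorovich and Fisher-Rao minimizing steps. We first remove the compactness assumption from their convergence theorem, for finite-energy data and general convex internal energies with Lipschitz potentials and interactions. We then determine the rate of convergence in the time step $\tau$: the error is of order $\tau$ for data with finite slope and of order $\sqrt\tau$ for data with finite energy. This holds for all porous medium energies, with no pointwise bound on the density, and for a larger class containing the Boltzmann entropy when the initial pressure is bounded. Examples show that both exponents are optimal and that, unlike for the classical JKO scheme, geodesic convexity and the initial slope alone do not control the error.
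\end{abstract}
\maketitle

\section{Introduction}

The Kantorovich-Fisher-Rao distance $\KFR$, also called Hellinger-Kantorovich or Wasserstein-Fisher-Rao, was introduced in \cite{CPSV,KMV,LMS} to compare measures of different masses. It is the inf-convolution of the quadratic Monge-Kantorovich distance $\MK$ and the Fisher-Rao distance $\FR$, see \cite{DST}. The $\KFR$ gradient flow of
$$
\F(\rho)=\int_\Omega\Big\{U(\rho)+\Psi\rho+\frac12\rho\,K\star\rho\Big\}
$$
is the reaction-advection-diffusion equation
\begin{equation}\label{PDE}
\partial_t\rho=\dive(\rho\nabla F'(\rho))-\rho F'(\rho),\qquad F'(\rho):=U'(\rho)+V_\rho,\quad V_\rho:=\Psi+K\star\rho,
\end{equation}
with no flux through $\partial\Omega$. Gallou\"et and Monsaingeon \cite{GM} proposed to discretize it by
\begin{equation}\label{scheme}
\begin{aligned}
\rho^{n+\frac12}&\in\Argmin_{|\rho|=|\rho^n|}\Big\{\frac1{2\tau}\MK^2(\rho,\rho^n)+\F(\rho)\Big\},\\
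\rho^{n+1}&\in\Argmin_{\rho}\Big\{\frac1{2\tau}\FR^2(\rho,\rho^{n+\frac12})+\F(\rho)\Big\}.
\end{aligned}
\end{equation}
Their main result \cite[thm.~4]{GM} says that a subsequence converges to a weak solution, \emph{provided} that the nonlinear terms pass to the limit. They verified this for $\Psi=K=0$, a class of convex nondecreasing $U$, and $\rho^0\in\mathrm{BV}\cap L^\infty$.

Gallou\"et, Laborde and Monsaingeon \cite{GLM} later allowed for bounded data, potentials, and different energies in the two substeps, and \cite{KKS} treats bounded solutions of Keller-Segel equations. These works proceed by compactness and give no rate, and both \cite{GM} and \cite{GLM} exclude the Boltzmann entropy from the reaction step. In Banach spaces, Mielke, Rossi and Stephan \cite{MRS1,MRS2} proved subsequential convergence of alternating minimizing movements, and showed that it can fail for nonsmooth energies. Crucinio and Pathiraja \cite{CP} studied the splitting error for the Kullback-Leibler divergence when both subflows are solved exactly. The unsplit $\KFR$ minimizing movement converges by \cite{Fl,LM,La1}. For geodesically semiconvex energies and data of finite slope, the error estimates available for it are of order $\sqrt\tau$ \cite{MS,La2}. By contrast, the classical JKO scheme has order $\tau$ \cite[chap.~4]{AGS}. We know of no earlier error estimate for \eqref{scheme}.

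Our first result, Theorem~\ref{th:CV}, is that the compactness assumption of \cite{GM} holds automatically for convex superlinear $U$, bounded Lipschitz $\Psi,K$, and data of finite energy. Our main result, Theorem~\ref{th:rate}, is that the splitting scheme has the same order as the classical JKO scheme. In the model case $\F(\rho)=\frac1{m-1}\int\rho^m$, $m>1$, on $\R^d$ or on a bounded convex set, it reads
\begin{equation}\label{intro}
\sup_{t\ge0}\KFR^2(\rho^\tau(t),\rho(t))\le C(m,d)\min\big\{\tau\F(\rho^0),\ \tau^2\Sl(\rho^0)\big\}
\end{equation}
for small $\tau$, where $\Sl(\rho)=\int(|\nabla F'(\rho)|^2+|F'(\rho)|^2)\rd\rho$ is the squared slope. The datum may be unbounded and may vanish. On bounded time intervals the same orders hold with potentials and interactions, and for more general $U$ if $U'(\rho^0)$ is bounded. For the entropy this last condition excludes vacuum; without it we prove convergence along subsequences but no rate. One might hope, as in \cite{AGS}, for a constant depending only on the modulus of geodesic convexity. We show that this is false.

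The proof adapts two known ideas: the generalized geodesics of \cite{AGS}, and the summation of local error estimators from \cite{NSV,AGS}. To make them work here we measure the error with the Gaussian variant of $\KFR$ due to Liero, Mielke and Savar\'e \cite{LMS}, whose optimal maps are gradients of convex functions. This yields a discrete Evolution Variational Inequality for the two substeps taken together. The price of splitting is a quartic term in the velocity, which we bound by the local estimator of the $\MK$ substep. No regularity theory is needed.

Section~\ref{sec:prel} collects the tools. Section~\ref{sec:scheme} proves the unconditional convergence, Section~\ref{sec:rate} the error estimates, and Section~\ref{sec:ex} their optimality.

\section{Preliminaries}\label{sec:prel}

Throughout, $\Omega\subset\R^d$ is open and convex. Measures are finite and nonnegative on $\overline\Omega$, $|\rho|$ denotes the mass, and absolutely continuous measures are identified with their densities. We set $\F=+\infty$ on all other measures.

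\subsection{The three distances}
Recall that $\KFR^2(\mu,\nu)$ is the minimum of $\int_0^1\int(|\bv_t|^2+r_t^2)\rd\rho_t\rd t$ over the solutions of $\partial_t\rho+\dive(\rho\bv)=\rho r$ joining $\mu$ to $\nu$. Imposing $r=0$ gives $\MK^2$, and imposing $\bv=0$ gives $\FR^2(\mu,\nu)=4\int|\sqrt\mu-\sqrt\nu|^2$. Thus $\KFR\le\MK$ and $\KFR\le\FR$. The distance $\KFR$ is complete and metrizes narrow convergence \cite{KMV,LMS}. Differentiating along a geodesic and using Cauchy-Schwarz gives
\begin{gather}
\big|\|f\|_{L^2(\mu)}-\|f\|_{L^2(\nu)}\big|\le\|f\|_{W^{1,\infty}}\KFR(\mu,\nu),\label{dual1}\\
\Big|\int f\,\rd(\mu-\nu)\Big|\le C\sqrt{|\mu|+|\nu|}\,\|f\|_{W^{1,\infty}}\KFR(\mu,\nu),\label{dual2}
\end{gather}
where $\|f\|_{W^{1,\infty}}=\|f\|_\infty+\|\nabla f\|_\infty$.

\subsection{The Gaussian variant}
Let $H(g)=g\log g-g+1$ and
$$
\GG(\mu,\nu):=\min_\gamma\Big\{\int H(g_0)\rd\mu+\int H(g_1)\rd\nu+\frac14\int|z-y|^2\rd\gamma(z,y)\Big\},
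$$
where $\gamma$ runs over the plans with marginals of the form $g_0\mu$ and $g_1\nu$. By \cite[sections 5, 6 and 7.8]{LMS}, $\sqrt\GG$ is a distance and
\begin{equation}\label{cone}
\GG(\mu,\nu)=\inf_\alpha\int\big(a^2+b^2-2ab\,e^{-|z-y|^2/8}\big)\rd\alpha(z,a,y,b),
\end{equation}
the infimum being over measures on $(\overline\Omega\times[0,\infty))^2$ with $z\#(a^2\alpha)=\mu$ and $y\#(b^2\alpha)=\nu$. The same formula with $\cos(\frac12\min\{|z-y|,\pi\})$ in place of the Gaussian gives $\frac14\KFR^2$. Since $1-e^{-t^2/2}\le1-\cos\min\{t,\frac\pi2\}\le2(1-e^{-t^2/2})$, we get
\begin{equation}\label{equiv}
4\GG\le\KFR^2\le8\GG .
\end{equation}

We call a convex function $\theta:\R^d\to\R$ \emph{admissible} if $\nabla\theta\in\overline\Omega$ a.e., and write $D^2\theta$ for its a.e. defined Hessian. If $\nabla\theta$ pushes a density $f_0$ to a density $f_1$, then $f_0=f_1(\nabla\theta)\det D^2\theta$ holds $f_0$-a.e. \cite[thm.~4.4]{Mc}.

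\begin{lem}\label{lem:G}
Let $\mu,\nu$ be nonzero densities, $\nu$ with bounded support. There is a Lipschitz admissible $\Phi$ such that the functions
$$
y=\nabla\Phi(z),\qquad g=e^{\Phi(z)/2-|z|^2/4},\qquad q=g\,e^{|y-z|^2/8}
$$
of $z$ satisfy $y\#(q^2\mu)=\nu$ and $\GG(\mu,\nu)=\int(1+q^2-2g)\rd\mu$.
\end{lem}
\begin{proof}
Let $\gamma$ be optimal. Since $H'(0^+)=-\infty$ and the cost is locally bounded, $g_0>0$ $\mu$-a.e. and $g_1>0$ $\nu$-a.e.: otherwise adding a small product measure would improve $\gamma$. By the optimality conditions \cite[thm.~6.3]{LMS}, there are sets $A_0,A_1$ carrying the marginals such that $g_0(z)g_1(y)\ge e^{-|z-y|^2/4}$ on $A_0\times A_1$, with equality $\gamma$-a.e. We may take $A_1$ bounded. Put
$$
\Phi(z)=\sup_{y\in A_1}\big\{z\cdot y-|y|^2/2-2\log g_1(y)\big\}.
$$
Then $\gamma$-a.e. we have $g_0=g$, $y=\nabla\Phi(z)$ and $g_0(z)/g_1(y)=q^2$. This gives the first claim, and also $\GG(\mu,\nu)=|\mu|+|\nu|-2|\gamma|$, which is the second.
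\end{proof}

\subsection{An integration by parts}
\begin{lem}\label{lem:IBP}
Let $\theta$ be admissible and $0\le f\in W^{1,1}(\Omega)$. Let $X(x,z)$ be a $\mathcal C^1$ vector field such that $D_zX$ is symmetric nonnegative, and $X(x,z)\cdot n(x)\le0$ for $x\in\partial\Omega$, $z\in\overline\Omega$, where $n$ is the outer normal. Evaluate $X$ and its derivatives at $(x,\nabla\theta(x))$, and assume that $X$ and $\dive_xX$ are essentially bounded on $\{f>0\}$. Then
$$
\int_\Omega\nabla f\cdot X\le-\int_\Omega f\,\big\{\dive_xX+\tr(D_zX\,D^2\theta)\big\}.
$$
\end{lem}
\begin{proof}
For smooth $\theta$ and $f$ with bounded support this is the divergence theorem. Mollifications of $\theta$ are admissible, have locally uniformly bounded gradients, and their first and second derivatives converge a.e. The trace is nonnegative, so we pass to the limit in it by Fatou's lemma, and in the other terms by dominated convergence. A cutoff removes the restriction on the support in the same way.
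\end{proof}

\section{Minimizing scheme}\label{sec:scheme}

Our standing assumptions are
\begin{equation}\tag{A}\label{A}
\left\{\begin{array}{l}
U\in\mathcal C([0,\infty))\cap\mathcal C^1(0,\infty)\text{ is convex and superlinear},\ U(0)=0,\\
U\ge0\text{ if $\Omega$ is unbounded},\\
\Psi\in W^{1,\infty}(\Omega),\quad K\in W^{1,\infty}(\R^d)\text{ is even},\quad\inf\F>-\infty,\\
\rho^0\ne0\text{ has finite energy and finite second moment.}
\end{array}\right.
\end{equation}
The lower bound on $\F$ is also assumed in \cite{GM}. We allow $U'(0)=-\infty$. The function $P(a):=aU'(a)-U(a)$ is continuous and nondecreasing, with $P(0)=0$ and $P(\infty)=\infty$, and $\rho\nabla U'(\rho)$ means $\nabla P(\rho)$.

We fix $T>0$ and consider only $n\tau\le T$ and small $\tau$. Constants may depend on $T$ and the data, but not on $n,\tau$. We set $\tilde\rho^\tau(t)=\rho^{n+\frac12}$ and $\rho^\tau(t)=\rho^{n+1}$ for $t\in(n\tau,(n+1)\tau]$, both curves starting from $\rho^0$. Within one step we write
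$$
\mu=\rho^n,\quad\sigma=\rho^{n+\frac12},\quad\rho_*=\rho^{n+1},\qquad\MK_n=\MK(\mu,\sigma),\quad\FR_n=\FR(\sigma,\rho_*).
$$
As in \cite{GM}, minimality gives $\F(\rho_*)\le\F(\sigma)\le\F(\mu)$ and
\begin{equation}\label{square}
\MK_n^2+\FR_n^2\le2\tau\big(\F(\rho^n)-\F(\rho^{n+1})\big).
\end{equation}
Hence $\sum_n(\MK_n+\FR_n)\le C$. By \eqref{dual1} the masses of the iterates are bounded, and then so are $\|V_\rho\|_{W^{1,\infty}}$ and $\int U(\rho)$ along the scheme.

Both minimizers exist by the direct method in weak $L^1$. Only tightness in the $\FR$ step for unbounded $\Omega$ needs a comment. There $U'\ge0$, so the first variation of the penalized functional is at least $\frac1\tau-C>0$ where $\rho>4\sigma$, and a minimizing sequence may be truncated at $4\sigma$. All our results hold for any choice of minimizers.

\subsection{The Monge-Kantorovich substep}
Let $\bt$ be the optimal map from $\sigma$ to $\mu$, and put
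$$
w(x)=\bt(x)-x,\qquad\bv=w/\tau .
$$
We need the classical optimality condition in the following pointwise form.

\begin{lem}\label{lem:MK}
There is a set $A$ of full $\sigma$-measure such that
$$
\chi(x'):=\sup_{x\in A}\Big\{F'(\sigma)(x)+\frac{|w(x)|^2-|\bt(x)-x'|^2}{2\tau}\Big\}
$$
satisfies
\begin{equation}\label{ELpt}
\chi\le F'(\sigma)\quad\text{a.e. in }\Omega,\qquad\chi=F'(\sigma)\quad\text{on }A.
\end{equation}
Moreover $\theta:=\frac12|\cdot|^2+\tau\chi$ is convex, $\bt=\nabla\theta$ $\sigma$-a.e., $P(\sigma)$ is locally Lipschitz in $\Omega$, and
\begin{equation}\label{ELMK}
\nabla P(\sigma)+\sigma\nabla V_\sigma=\sigma\bv .
\end{equation}
\end{lem}
\begin{proof}
Take bounded sets of positive measure $E\subset\{1/k\le\sigma\le k,\ |\bt|\le k\}$ and $E'\subset\{\sigma\le k\}$. Remove a small mass uniformly from $E$, spread it uniformly on $E'$, and keep its destinations. To first order, minimality says that the average over $(x,x')\in E\times E'$ of
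$$
F'(\sigma)(x')-F'(\sigma)(x)+\frac{|\bt(x)-x'|^2-|w(x)|^2}{2\tau}
$$
is nonnegative. Let $A$ be the set of approximate continuity points of $(\sigma,\bt)$ at which $\sigma>0$ and $\bt\in\Omega$. Shrinking $E$ to $x\in A$ and $E'$ to any approximate continuity point of $\sigma$ gives \eqref{ELpt}.

The function $\theta$ is a supremum of affine functions with slopes $\bt(x)$. It is finite in $\Omega$, and $\bt(x)\in\partial\theta(x)$ on $A$. By \eqref{ELpt} the supremum defining $U^*(\chi-V_\sigma)=\sup_{a\ge0}\{a(\chi-V_\sigma)-U(a)\}$ is attained at $a=\sigma$ and equals $P(\sigma)$. So $P(\sigma)$ is locally Lipschitz, with gradient $\sigma\nabla(\chi-V_\sigma)$.
\end{proof}

\subsection{The Fisher-Rao substep}
We have $\rho_*>0$ a.e. on $\{\sigma>0\}$, since otherwise adding a density $\eps$ would gain $c\sqrt\eps$ at a cost at most $C\eps$. Variations on $\{1/k\le\rho_*\le k\}$ then give the equation of \cite[section 4.2]{GM}:
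\begin{equation}\label{ELFR}
\sqrt\sigma=\Big(1+\frac\tau2r\Big)\sqrt{\rho_*},\qquad r:=F'(\rho_*),\qquad\FR_n^2=\tau^2\int r^2\rd\rho_* .
\end{equation}
If $U'(0)=-\infty$, then $\sigma>0$ a.e. by \eqref{ELpt}. Otherwise $r\ge-C$, so $\rho_*\le(1+C\tau)\sigma$. In both cases $\{\rho_*>0\}=\{\sigma>0\}$. Since $U'$ is nondecreasing and $\sigma-\rho_*$ has the sign of $r$ on this set,
\begin{equation}\label{between}
r\text{ lies between $0$ and }U'(\sigma)+V_{\rho_*}.
\end{equation}

\subsection{Convergence to a weak solution}
Let $Q_T=(0,T)\times\Omega$. The limits \eqref{nonlin} below are the hypothesis of \cite[thm.~4]{GM}.

\begin{theo}\label{th:CV}
Assume \eqref{A}. Every sequence $\tau\to0$ has a subsequence along which $\rho^\tau(t),\tilde\rho^\tau(t)\rightharpoonup\rho(t)$ in $L^1(\Omega)$ for all $t\in[0,T]$, and
\begin{equation}\label{nonlin}
\begin{aligned}
\nabla P(\tilde\rho^\tau)+\tilde\rho^\tau\nabla V_{\tilde\rho^\tau}&\rightharpoonup\nabla P(\rho)+\rho\nabla V_\rho,\\
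\tfrac12\sqrt{\rho^\tau}\big(\sqrt{\rho^\tau}+\sqrt{\tilde\rho^\tau}\big)F'(\rho^\tau)&\rightharpoonup\rho F'(\rho)
\end{aligned}
\end{equation}
in $L^1(Q_T)$. The limit is $\KFR$-continuous and solves \eqref{PDE}: for $\phi\in\mathcal C_c^\infty(\R^d)$ and $t\le T$,
\begin{equation}\label{weak}
\int_\Omega(\rho(t)-\rho^0)\phi=-\int_0^t\!\!\int_\Omega\big\{(\nabla P(\rho)+\rho\nabla V_\rho)\cdot\nabla\phi+\rho F'(\rho)\phi\big\}.
\end{equation}
If $U$ is strictly convex, then $\rho^\tau,\tilde\rho^\tau\to\rho$ strongly in $L^1(Q_T)$.
\end{theo}
This contains \cite[thm.~5]{GM}: the iterates there stay below $\|\rho^0\|_\infty$, and $U$ can be made superlinear above that level.

\begin{proof}
\emph{Step 1: weak compactness.} The iterates are equi-integrable because $\int U(\rho)\le C$. If $\Omega$ is unbounded, their second moments are bounded because $\sum\MK_n\le C$ and $\rho_*\le(1+C\tau)\sigma$. They therefore lie in a weakly compact subset of $L^1$. By \eqref{square} and the Arzel\`a-Ascoli theorem \cite[prop.~3.3.1]{AGS}, both curves converge along a subsequence, for every $t$, to the same continuous curve $\rho$. The potentials $V$ and their gradients then converge boundedly a.e. With $\bv^\tau$ the piecewise constant velocity, \eqref{square} and \eqref{ELFR} give
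\begin{equation}\label{dissip}
\int_{Q_T}\tilde\rho^\tau|\bv^\tau|^2+\rho^\tau|F'(\rho^\tau)|^2\le C .
\end{equation}
By \eqref{ELMK}, $\nabla P(\tilde\rho^\tau)$ is bounded in $L^2(0,T;L^1)$ and weakly precompact in $L^1(Q_T)$.

\emph{Step 2: pointwise convergence.} We use a classical compensated compactness argument, see e.g. \cite{Mo}. Fix $0\le\eta\in\mathcal C_c^\infty(\Omega)$, $f=\min\{P,k\}$, and an even spatial mollifier $j_\eps$. The functions $f(\tilde\rho^\tau)-j_\eps\star f(\tilde\rho^\tau)$ are bounded by $k$ and are $\mathcal O(\eps)$ in $L^1((0,T)\times\operatorname{supp}\eta)$. By equi-integrability, their integrals against $\eta(\tilde\rho^\tau-\rho)$ vanish as $\eps\to0$, uniformly in $\tau$. For fixed $\eps$, $j_\eps\star(\eta(\tilde\rho^\tau-\rho))\to0$ in $L^1$ by dominated convergence. Hence
$$
\int_{Q_T}\eta\,(\tilde\rho^\tau-\rho)\big(f(\tilde\rho^\tau)-f(\rho)\big)\to0 .
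$$
The integrand is nonnegative. Along a subsequence, therefore, $(\tilde\rho^\tau-\rho)(f(\tilde\rho^\tau)-f(\rho))\to0$ a.e. for all $k\in\mathbb N$. Thus for a.e. $(t,x)$ the sequence $\tilde\rho^\tau(t,x)$ is bounded and its limit points $a$ satisfy $P(a)=P(\rho(t,x))$. Since $\rd P=a\,\rd U'$, they also satisfy $U'(a)=U'(\rho(t,x))$. By \eqref{square} we may assume $\sqrt{\rho^\tau}-\sqrt{\tilde\rho^\tau}\to0$ a.e. We conclude that, a.e., $P(\tilde\rho^\tau)\to P(\rho)$ and $F'(\rho^\tau)\to F'(\rho)$ in $[-\infty,\infty)$. For strictly convex $U$ the densities themselves converge a.e., hence in $L^1$.

\emph{Step 3: the nonlinear terms.} By the mass bound, $P(\tilde\rho^\tau(t))\le C_R$ on half of $\Omega\cap B_R$. The Poincar\'e-Sobolev inequality then bounds $P(\tilde\rho^\tau)$ in $L^q((0,T)\times(\Omega\cap B_R))$ for some $q>1$. So $P(\tilde\rho^\tau)\to P(\rho)$ in $L^1_{\rm loc}$, which identifies the first limit in \eqref{nonlin}.

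Let $[\cdot]_k$ denote truncation at $\pm k$. By Step 2, $\rho^\tau[F'(\rho^\tau)]_k^j\rightharpoonup\rho[F'(\rho)]_k^j$ for $j=1,2$. In particular $\int_{Q_T}\rho|F'(\rho)|^2\le C$. Truncating thus changes both $\rho^\tau F'(\rho^\tau)$ and $\rho F'(\rho)$ by at most $C/k$ in $L^1$, so $\rho^\tau F'(\rho^\tau)\rightharpoonup\rho F'(\rho)$. By \eqref{ELFR}, the second expression in \eqref{nonlin} equals $\rho^\tau F'(\rho^\tau)+\frac\tau4\rho^\tau|F'(\rho^\tau)|^2$, which has the same limit by \eqref{dissip}.

Finally, Taylor's formula and \eqref{ELFR} give
$$
\int(\rho_*-\mu)\phi=-\tau\int\Big\{\sigma\bv\cdot\nabla\phi+\tfrac12\sqrt{\rho_*}(\sqrt{\rho_*}+\sqrt\sigma)\,r\phi\Big\}+\mathcal O(\MK_n^2).
$$
Summing over $n$ and letting $\tau\to0$ yields \eqref{weak}.
\end{proof}

\section{Error estimates}\label{sec:rate}

In this section we assume \eqref{A}, $\Psi,K\in W^{2,\infty}$, and one of the following conditions.
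\begin{itemize}
\item[(P)] $U(a)=\frac{a^m}{m-1}$ with $m>1$, and $\kappa:=\inf_{z\in\Omega}|\Omega\cap B_1(z)|>0$.
\item[(B)] $U'(\rho^0)\in L^\infty(\Omega)$, $U\in\mathcal C^3(0,\infty)$, $U''>0$, and for every $M$ there is $c>0$ such that
\begin{equation}\label{struct}
\Big(1-\frac1d+c\Big)P(a)\le aP'(a)\le\frac1cP(a),\qquad a|P''(a)|\le\frac1cP'(a)
\end{equation}
whenever $a>0$ and $|U'(a)|\le M$.
\end{itemize}
We have $\kappa>0$ for $\R^d$ and for all bounded $\Omega$. The first inequality in \eqref{struct} is a strict form of McCann's condition. The requirements on $U$ in (B) are met by $a\log a-a$, by the powers in (P), and by their finite sums.

We set $\I(\rho)=\int|\mathbf u|^2\rd\rho$ if $P(\rho)\in W^{1,1}(\Omega)$ and $\nabla P(\rho)+\rho\nabla V_\rho=\rho\mathbf u$, and $\I(\rho)=\infty$ otherwise. The squared slope is $\Sl(\rho)=\I(\rho)+\int|F'(\rho)|^2\rd\rho$.

\begin{theo}\label{th:rate}
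Under these assumptions the whole family $\rho^\tau$ converges to a weak solution $\rho$ of \eqref{PDE}. For every $T$ there are $C,\tau_0>0$ such that, for $\tau\le\tau_0$,
$$
\sup_{t\le T}\KFR(\rho^\tau(t),\rho(t))\le C\min\Big\{\sqrt\tau,\ \tau\sqrt{1+\Sl(\rho^0)}\Big\}.
$$
If {\rm(P)} holds and $\Psi=K=0$, then \eqref{intro} holds for all $\tau\le c(m,d)(\kappa/|\rho^0|)^{m-1}$. The same estimates hold for $\tilde\rho^\tau$.
\end{theo}

To prove both statements at once, we put $\Lambda=0$ if (P) holds and $\Psi=K=0$, and $\Lambda=1$ otherwise. \emph{When $\Lambda=0$, all constants below depend only on $m$ and $d$.} Along the scheme $\|V_\rho\|_{W^{2,\infty}}\le C\Lambda$. Applying \eqref{dual2} in each variable of $K(x-y)$ gives, for finite-energy densities with bounded masses,
\begin{equation}\label{expand}
\F(\nu)-\F(\nu')=\int\big\{U(\nu)-U(\nu')+V_{\nu'}(\nu-\nu')\big\}+\mathcal O\big(\Lambda\KFR^2(\nu,\nu')\big).
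\end{equation}
We write $u(a)=U(a)/a$ and $p(a)=P(a)/a$, so that $U'=u+p$. On $\{\sigma>0\}$ we define
$$
\omega=p(\sigma)+\Lambda,\qquad\delta=|w|+\tau\omega,\qquad\beta=1-\sqrt{\rho_*/\sigma}.
$$

\subsection{Pointwise bounds at the discrete level}

\begin{lem}\label{lem:bounds}
In case {\rm(B)} there is $M$ such that $|U'(\rho)|\le M$ for all iterates $\rho$. In both cases, for any $\delta_0>0$ we have $\delta\le\delta_0$ $\sigma$-a.e. if $\tau$ is small. If $\Lambda=0$, it suffices that $\tau\le c(m,d,\delta_0)(\kappa/|\rho^0|)^{m-1}$.
\end{lem}
\begin{proof}
\emph{Case} (B). We use a variant of the maximum principle in \cite[section 3.1]{GLM}. By definition of $\chi$ we have $\chi\circ\bt\ge\chi$ on $A$, so for every $k$
$$
\sigma(\{\chi>k\})\le\mu(\{\chi>k\}),\qquad\sigma(\{\chi<k\})\ge\mu(\{\chi<k\}).
$$
Suppose $U'(\mu)+V_\sigma\le k$. Then $\sigma>\mu$ on $\{\chi>k\}$ by \eqref{ELpt}, so this set is negligible and $F'(\sigma)\le k$ on $\{\sigma>0\}$. On $\{\sigma=0\}$ the same bound is obvious. A lower bound is needed only if $U'(0)=-\infty$. Then $\chi=F'(\sigma)$ a.e., and in the same way $U'(\mu)+V_\sigma\ge k$ implies $F'(\sigma)\ge k$. Together with \eqref{between}, this shows that the bounds on $F'$ deteriorate in each substep by at most the change of $V$ in $L^\infty$. By \eqref{dual2} these changes sum to at most $C\sum(\MK_n+\FR_n)\le C$. Finally, \eqref{ELpt} with $x'\to\bt(x)$ gives $|w|^2\le4\tau\|F'(\sigma)\|_\infty$.

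\emph{Case} (P). By convexity $|\Omega\cap B_\eps(z)|\ge\kappa\eps^d$ for $z\in\Omega$ and $\eps\le1$. For $x\in A$ we may thus use \eqref{ELpt} at a point $x'\in B_\eps(\bt(x))$ where $\sigma(x')\le|\sigma|/(\kappa\eps^d)$:
\begin{equation}\label{smoothing}
\tau U'(\sigma(x))+\frac{|w(x)|^2}2\le\frac{\eps^2}2+\tau U'(\sigma(x'))+C\Lambda\tau .
\end{equation}
Choose $\eps$ small, then $\tau$. If $\Lambda=0$, then $r\ge0$ at every step, so $|\sigma|\le|\rho^0|$.
\end{proof}

Let $\Sigma=(0,\infty)$ in case (P), and $\Sigma=\{a>0:|U'(a)|\le M\}$ in case (B). This interval contains all nonzero values of the iterates. On $\Sigma$ we have \eqref{struct} and $|U'|\le C(p+\Lambda)$. In particular $P'$ and $p$ are comparable, and their logarithms are Lipschitz functions of $\log a$. In case (B), $u$ and $p$ are bounded on $\Sigma$: either $U'(0)$ is finite and $U'(0)\le u\le U'$, or $\Sigma$ is compact in $(0,\infty)$.

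By \eqref{between}, $-C\Lambda\le r\le C\omega$, and \eqref{ELFR} reads $\beta=\frac\tau2(1-\beta)r$. We fix $\delta_0\le1$ so that $\tau|r|\le\frac12$. Then
\begin{equation}\label{beta}
|\beta|\le\tau|r|\le C\tau\omega,\qquad\|V_{\rho_*}-V_\sigma\|_{W^{1,\infty}}\le C\Lambda\tau,\qquad\Big|\frac{2\beta}\tau-F'(\sigma)\Big|\le C\tau\omega^2 .
\end{equation}
The second bound uses $|\rho_*-\sigma|\le C\tau\omega\sigma$ and $\Lambda\int\omega\,\rd\sigma\le C\Lambda$. The third follows from the first two and $|U'(\rho_*)-U'(\sigma)|\le Cp(\sigma)|\beta|$.

\subsection{Two convexity inequalities}
For $a,b\in\Sigma$ and $\ell=(a/b)^{1/d}$ we claim that
\begin{equation}\label{McCann}
\mathcal B(a,b):=u(b)-u(a)+d\,p(a)(\ell-1)\ge c\,p(a)(\sqrt\ell-1)^2 .
\end{equation}
Indeed, as a function of $\ell$, $\mathcal B$ vanishes with its derivative at $\ell=1$. Its second derivative is $d^2\ell^{-2}\{P'(b)-(1-\frac1d)p(b)\}$, which is nonnegative, and at least $c\,p(a)$ when $\frac12\le\ell\le2$. Hence $\mathcal B\ge c\,p(a)\min\{|\ell-1|,|\ell-1|^2\}$, which gives \eqref{McCann}.

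The next inequality plays the role of the geodesic convexity studied in \cite{LMS2}. Its last term will absorb the splitting errors.

\begin{lem}\label{lem:pt}
Let $a,b\in\Sigma$, $0<g\le q$, and set
$$
J=q^2a/b,\qquad\fd=1+q^2-2g,\qquad\fh=H(g)+g\log(q/g).
$$
Then $0\le\fh\le\fd$, $(g-1)^2\le\fd$, and
$$
Z:=d\,p(a)g(1-J^{1/d})+2(g-1)U'(a)+u(a)-q^2u(b)\le C\Lambda\fd-(p(a)+\Lambda)\fh .
$$
\end{lem}
\begin{proof}
We have $\fh=g\log q-g+1\le gq-2g+1\le\fd$ and $\fd=(g-1)^2+q^2-g^2$.

In case (P) let $Y=q^2(b/a)^{m-1}=q^{2m}J^{1-m}$. Using $d(1-J^{1/d})\le-\log J$ and then maximizing over $Y$, we get
$$
\frac{(m-1)Z}{p(a)}\le(g\log Y-Y+1)-2m\fh\le H(g)-2m\fh\le-(2m-1)\fh .
$$
This suffices, since $\Lambda\fh\le\Lambda\fd$.

In case (B) it is enough to show $Z\le C\fd$. Write $p=p(a)$ and
$$
Z=dpg(1-J^{1/d})+2(g-1)p+(2g-1)(u(a)-u(b))-\fd\,u(b).
$$
If $|g-1|\ge\eps$, then $Z\le C(1+g+\fd)\le C_\eps\fd$. If $|g-1|\le\eps\le\frac14$, then $J^{1/d}\ge g^{2/d}\ell$ gives
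$$
Z\le p\big\{dg-dg^{1+2/d}+2(g-1)\big\}+dp(\ell-1)\big(2g-1-g^{1+2/d}\big)-\tfrac12\mathcal B+C\fd .
$$
The expression in braces is nonpositive by concavity. The second term is at most $Cp|g-1|\{|\sqrt\ell-1|+(\sqrt\ell-1)^2\}$. For small $\eps$, \eqref{McCann} and Young's inequality bound it by $\frac12\mathcal B+C(g-1)^2$.
\end{proof}

\subsection{The local error estimator}
By Lemma~\ref{lem:bounds}, $w$ and $F'(\sigma)$ are bounded on $A$. Hence $\theta$ is admissible, $P(\sigma)\in W^{1,1}(\Omega)$, and $\MK_n^2=\tau^2\I(\sigma)$. In the spirit of \cite{NSV}, define
$$
e_n=\int\big\{U(\mu)-U(\sigma)-\nabla P(\sigma)\cdot w\big\}.
$$
By \eqref{ELMK}, \eqref{expand} and Taylor's formula for $V_\sigma$,
\begin{equation}\label{en}
e_n=\F(\mu)-\F(\sigma)-\MK_n^2/\tau+\mathcal O(\Lambda\MK_n^2).
\end{equation}

\begin{lem}\label{lem:e}
There holds
\begin{gather}
0\le e_n\le\frac\tau2\big(\I(\mu)-\I(\sigma)\big)+C\Lambda\tau^2\I(\sigma),\label{eI}\\
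\tau^2\int\frac{|\bv|^4}\omega\rd\sigma\le C(e_n+\Lambda\tau^2).\label{quartic}
\end{gather}
\end{lem}
\begin{proof}
Let $\ell=(\det D^2\theta)^{1/d}=(\sigma/\mu(\bt))^{1/d}$, let $\lambda_1\le\dots\le\lambda_d$ be the eigenvalues of $D^2\theta$, and put $\lambda=(1-\lambda_1)_+$. Lemma~\ref{lem:IBP} with $f=P(\sigma)$ and $X=z-x$ gives
$$
e_n\ge\int\big\{\mathcal B(\sigma,\mu(\bt))+p(\sigma)(\tr D^2\theta-d\ell)\big\}\rd\sigma .
$$
Replacing $\lambda_1,\lambda_d$ by their geometric mean in the arithmetic-geometric inequality, we get $\tr D^2\theta-d\ell\ge(\sqrt{\lambda_d}-\sqrt{\lambda_1})^2\ge(\sqrt\ell-\sqrt{\lambda_1})^2$. With \eqref{McCann} this yields
\begin{equation}\label{hess}
e_n\ge c\int p(\sigma)(1-\sqrt{\lambda_1})^2\rd\sigma\ge c'\int p(\sigma)\lambda^2\rd\sigma\ge0 .
\end{equation}

The inverse of $\bt$ is the gradient of $z\mapsto\sup_{x\in A}\{x\cdot z-\theta(x)\}$, which is admissible because $\theta\ge\frac12|x|^2-C$ on $A$. If $\I(\mu)<\infty$, we may therefore exchange $\mu$ and $\sigma$ above, and obtain $\int U(\sigma)-\int U(\mu)\ge\int\nabla P(\mu)\cdot(\bt^{-1}-\mathrm{id})$. By \eqref{expand},
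$$
\F(\mu)-\F(\sigma)\le\sqrt{\I(\mu)}\,\MK_n+C\Lambda\MK_n^2 .
$$
Now \eqref{en} and Young's inequality give \eqref{eI}.

For \eqref{quartic}, let $L=\|\nabla V_\sigma\|_\infty\le C\Lambda$. We apply Lemma~\ref{lem:IBP} with
$$
X=\alpha^2(z-x),\qquad\alpha=(|z-x|-2\tau L)_+,\qquad f=(\sigma-\eps)_+ .
$$
Here $f$ is a Lipschitz function of $P(\sigma)$, and $\nabla f=\sigma(\bv-\nabla V_\sigma)/P'(\sigma)$ on $\{\sigma>\eps\}$. Moreover $-\dive_xX=\tr D_zX\le(d+2)\alpha|w|$ and $\mathrm{Id}-D^2\theta\le\lambda\,\mathrm{Id}$. Hence
$$
\int_{\{\sigma>\eps\}}\frac{\alpha^2|w|^2}{2\tau P'(\sigma)}\rd\sigma\le(d+2)\int_{\{\sigma>\eps\}}\lambda\,\alpha|w|\,\rd\sigma .
$$
Cauchy-Schwarz, the limit $\eps\to0$ and \eqref{hess} give
$$
\int\frac{\alpha^2|w|^2}{\tau^2P'(\sigma)}\rd\sigma\le C\int P'(\sigma)\lambda^2\rd\sigma\le Ce_n .
$$
Where $|\bv|\ge4L$ we have $\alpha\ge|w|/2$, so this region contributes at most $Ce_n$ to \eqref{quartic}. The remaining region contributes at most $C\Lambda\tau^2$.
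\end{proof}

\subsection{A discrete Evolution Variational Inequality}
Define
$$
R_n=e_n+\tau^2\int p(\sigma)^3\rd\sigma+\Lambda\tau^2 .
$$

\begin{prop}\label{prop:EVI}
Let $\nu\ne0$ have finite energy and values in $\Sigma\cup\{0\}$. If $\Lambda=1$, assume also that $\nu$ obeys the mass bound of the iterates. Then
$$
\frac2\tau\big(\GG(\rho^{n+1},\nu)-\GG(\rho^n,\nu)\big)\le\F(\nu)-\frac{\F(\rho^n)+\F(\rho^{n+1})}2+C\Lambda\GG(\rho^n,\nu)+CR_n .
$$
\end{prop}
\begin{proof}
Approximating $\nu$ by $\nu\mathbf 1_{B_R}$, we may assume that it has bounded support. Take $y,g,q$ from Lemma~\ref{lem:G} for the pair $(\mu,\nu)$, and regard them as functions of $x$ through $z=\bt(x)$. We use the notation of Lemma~\ref{lem:pt} with $a=\sigma(x)$ and $b=\nu(y)$. Then
\begin{gather*}
y\#(q^2\sigma)=\nu,\qquad\GG(\mu,\nu)=\int\fd\,\rd\sigma,\\
\fh=H(g)+\tfrac18g|y-z|^2,\qquad J=\det D^2\Phi(z)\det D^2\theta(x).
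\end{gather*}
Let $\fe=\tau^2(|\bv|^4/\omega+\omega^3)$, so that $\omega\delta^2\le3\fe$. By \eqref{quartic} and \eqref{beta},
\begin{equation}\label{ebound}
\Lambda(\MK_n^2+\FR_n^2)\le C\int\fe\,\rd\sigma\le CR_n .
\end{equation}
Call a function \emph{negligible} if, for every $\eps>0$, its absolute value is at most $\eps\omega\fh+C_\eps\fe$. Legendre duality gives $t(g-1)\le H(g)+e^t-1-t$. With $t=\pm\delta/\eps$ and $\delta\le1$ this yields $\delta|g-1|\le\eps H(g)+C_\eps\delta^2$. Using also $|y-x|\le|y-z|+\delta$ and $(1-g)_+^2\le2H(g)$, we see in turn that
\begin{equation}\label{negl}
\omega\delta|g-1|,\qquad\omega g\delta^2,\qquad\omega g\delta|y-x|,\qquad\tau|\bv|^2(1-g)_+
\end{equation}
are negligible.

\emph{Step 1: a competitor.} Taking $\alpha=(x,1-\beta,y,q)\#\sigma$ in \eqref{cone} gives
$$
\GG(\rho_*,\nu)\le\int\big\{(1-\beta)^2+q^2-2(1-\beta)q\,e^{-|x-y|^2/8}\big\}\rd\sigma .
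$$
Put $s=|w|^2/4$ and $\xi=ge^s(y-x)$. We bound the exponential below by its tangent at $s$:
$$
q\,e^{-|x-y|^2/8}=g\,e^{\frac s2-\frac14w\cdot(y-x)}\ge ge^s\Big(1-\frac s2\Big)-\frac14w\cdot\xi\ge g+\frac12gs(1-s)-\frac14w\cdot\xi .
$$
The left-hand side $N$ of the proposition therefore satisfies
$$
N\le\int\Big\{\frac{4\beta}\tau(g-1)+\frac{2\beta^2}\tau-\frac\tau2(1-\beta)(1-s)g|\bv|^2+(1-\beta)\bv\cdot\xi\Big\}\rd\sigma .
$$
We have $(1-\beta)(1-s)g\ge1-|\beta|-s-(1-g)_+$, and $\tau|\bv|^2(|\beta|+s)\le C\fe$ because $\tau\omega\le1$. Also $|\beta\bv|\le C\omega\delta$. By \eqref{beta} and \eqref{negl},
\begin{equation}\label{step1}
N\le\frac{\FR_n^2-\MK_n^2}{2\tau}+\int\big\{2(g-1)F'(\sigma)+\bv\cdot\xi+\text{negligible}\big\}\rd\sigma .
\end{equation}

\emph{Step 2: the internal energy.} The factor $e^s$ was chosen so that $\xi=X(x,\bt(x))$ with
$$
X(x,z)=\exp\Big(\frac{\Phi(z)-x\cdot z}2+\frac{|x|^2}4\Big)\big(\nabla\Phi(z)-x\big).
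$$
For smooth $\Phi$ this field satisfies the assumptions of Lemma~\ref{lem:IBP}, with
$$
D_zX=ge^s\big\{D^2\Phi+\tfrac12(y-x)\otimes(y-x)\big\},\qquad\dive_xX=-ge^s\big\{d+\tfrac12w\cdot(y-x)\big\}.
$$
Boundedness holds because $\Phi$ is Lipschitz, so that $g$ has Gaussian decay, and $|w|\le1$. Dropping the rank-one term, we get
$$
\int\nabla P(\sigma)\cdot\xi\le\int p(a)ge^s\Big\{d-\tr\big(D^2\Phi(z)D^2\theta(x)\big)+\tfrac12w\cdot(y-x)\Big\}\rd\sigma .
$$
This extends to general $\Phi$ by mollification and Fatou's lemma, since $\bt\#\sigma$ is absolutely continuous. Both Hessians are symmetric nonnegative, so the trace is at least $dJ^{1/d}$. Moreover $e^s(1-J^{1/d})\le1-J^{1/d}+C\delta^2$. By \eqref{negl},
\begin{equation}\label{step2}
\int\nabla P(\sigma)\cdot\xi\le\int\big\{d\,p(a)g(1-J^{1/d})+\text{negligible}\big\}\rd\sigma .
\end{equation}

\emph{Step 3: the potential.} Write $V=V_\sigma$. We have the identity
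$$
q^2V(y)-V(x)-2(g-1)V(x)=\fd\,V(y)+\big(g+(g-1)\big)\big(V(y)-V(x)\big).
$$
Distinguishing $g\le\frac12$ from $g>\frac12$ gives $|g-1|\min\{1,|y-x|\}\le C(\fd+g|y-x|^2)$. Furthermore $g|y-x|^2\le16\fd+2g\delta^2$. Taylor's formula and \eqref{negl} thus yield
\begin{equation}\label{step3}
2(g-1)V(x)+\nabla V(x)\cdot\xi\le q^2V(y)-V(x)+C\Lambda\fd+\text{negligible}.
\end{equation}

\emph{Step 4: conclusion.} Insert \eqref{ELMK}, \eqref{step2} and \eqref{step3} into \eqref{step1}, and apply Lemma~\ref{lem:pt}. Its term $-\omega\fh$ absorbs all negligible terms up to $C\fe$. Next, by \eqref{expand},
$$
\int\big\{q^2(u(b)+V(y))-u(a)-V(x)\big\}\rd\sigma\le\F(\nu)-\F(\sigma)+C\Lambda\KFR^2(\sigma,\nu),
$$
and $\KFR^2(\sigma,\nu)\le16\GG(\mu,\nu)+2\MK_n^2$. With \eqref{ebound} we obtain
$$
N\le\F(\nu)-\F(\sigma)+\frac{\FR_n^2-\MK_n^2}{2\tau}+C\Lambda\GG(\mu,\nu)+CR_n .
$$
It remains to bound $\F(\mu)-\F(\sigma)-\MK_n^2/\tau$ and $\F(\rho_*)-\F(\sigma)+\FR_n^2/\tau$ above by $CR_n$. For the first, use \eqref{en} and \eqref{ebound}. For the second, convexity of $U$ and \eqref{expand} give $\F(\rho_*)-\F(\sigma)\le\int r(\rho_*-\sigma)+C\Lambda\FR_n^2$, where
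$$
r(\rho_*-\sigma)=-\frac{2\beta^2(2-\beta)}{\tau(1-\beta)}\sigma\le\Big(-\frac{4\beta^2}\tau+C\tau^2\omega^3\Big)\sigma .
$$
Since $\FR_n^2=4\int\beta^2\rd\sigma$, this concludes the proof.
\end{proof}

\subsection{Summation of the local errors}

\begin{prop}\label{prop:sum}
The quantity $\Theta_\tau:=\sum_nR_n+\max_n\{\F(\rho^n)-\F(\rho^{n+1})\}$ satisfies
$$
\Theta_\tau\le C\min\big\{\F(\rho^0)-\inf\F+\Lambda,\ \tau(\Sl(\rho^0)+\Lambda)\big\}.
$$
\end{prop}
\begin{proof}
By \eqref{en}, $e_n\le\F(\mu)-\F(\sigma)$ for small $\tau$. Since $\tau p(\sigma)\le1$ and $p(\sigma)\le Cp(\rho_*)\le C(|r|+\Lambda)$, we also have $\tau^2\int p(\sigma)^3\rd\sigma\le C(\FR_n^2/\tau+\Lambda\tau)$. Summing with \eqref{square} gives the first bound. Assume now $\Sl_0:=\Sl(\rho^0)+\Lambda<\infty$.

\emph{Step 1: propagation of $\I$.} By Lemma~\ref{lem:MK} the set $O=\{\sigma>0\}$ is open, and $\sigma$ is locally Lipschitz there. So is $\rho_*$, by the implicit function theorem applied to \eqref{ELFR}, because $a\mapsto\sqrt a(1+\frac\tau2(U'(a)+V_{\rho_*}))$ has positive derivative wherever it is positive. The logarithmic derivative of \eqref{ELFR} gives, with $\eta=P'(\rho_*)/P'(\sigma)$,
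$$
\big(1+\tau(1-\beta)P'(\rho_*)\big)\nabla r=\eta\bv+(1-\eta)\nabla V_\sigma+\nabla(V_{\rho_*}-V_\sigma)\qquad\text{in }O.
$$
We have $|\eta-1|\le C\tau|r|$ and $\rho_*\le(1+C\Lambda\tau)\sigma$. Also $\eta\le1+C\Lambda\tau$, since $\eta=(\rho_*/\sigma)^{m-1}$ in case (P) and $r$ is bounded in case (B). Hence
$$
|\nabla r|^2\le(1+C\Lambda\tau)|\bv|^2+C\Lambda\tau(1+r^2).
$$
The functions $(P(\rho_*)-\eps)_+$ are locally Lipschitz in $\Omega$, and by this bound they converge in $W^{1,1}(\Omega)$ as $\eps\to0$. Therefore
$$
\I(\rho_*)=\int_O|\nabla r|^2\rd\rho_*\le(1+C\Lambda\tau)\I(\sigma)+C\Lambda(\tau+\FR_n^2/\tau).
$$
Combining this with \eqref{eI}, \eqref{square} and the discrete Gr\"onwall lemma, we get
\begin{equation}\label{sumI}
\max_n\I(\rho^{n+\frac12})+\frac1\tau\sum_ne_n\le C\Sl_0 .
\end{equation}

\emph{Step 2: the cubic term.} We claim that
\begin{equation}\label{sump}
\max_n\int p(\rho^{n+\frac12})^2\rd\rho^{n+\frac12}+\tau\sum_n\int p(\rho^{n+\frac12})^3\rd\rho^{n+\frac12}\le C\Sl_0 .
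\end{equation}
This is clear in case (B). In case (P) let $k=2m-1$, so that $\int\rho^k=\int p(\rho)^2\rd\rho$ and $\int(\rho^0)^k\le C\Sl_0$. The proof of $e_n\ge0$, applied to the function $a^k$, gives
$$
\int\mu^k-\int\sigma^k\ge(k-1)\int\nabla\sigma^k\cdot w=\frac{k(k-1)}m\,\tau\int p(\sigma)(\bv-\nabla V_\sigma)\cdot\bv\,\rd\sigma\ge-C\Lambda\tau .
$$
By \eqref{ELFR} and Bernoulli's inequality, $\sigma^k\ge\rho_*^k(1+k\tau r)\ge\rho_*^k(1+\tau p(\rho_*)-C\Lambda\tau)$. Thus
$$
(1-C\Lambda\tau)\int\rho_*^k+\tau\int p(\rho_*)^3\rd\rho_*\le\int\mu^k+C\Lambda\tau .
$$
Since $\sigma\le2\rho_*$, Gr\"onwall's lemma gives \eqref{sump}.

By \eqref{sumI} and \eqref{sump}, $\sum R_n\le C\tau\Sl_0$. Finally, \eqref{en} gives $\F(\mu)-\F(\sigma)\le e_n+2\tau\I(\sigma)$, while
$$
\F(\sigma)-\F(\rho_*)\le\int F'(\sigma)(\sigma-\rho_*)+C\Lambda\FR_n^2\le C\tau\int\omega^2\rd\sigma .
$$
Both are at most $C\tau\Sl_0$.
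\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rate}]
We compare two discrete solutions as in \cite[section 4.1]{AGS}. Their time steps are $\tau$ and $\hat\tau$, and hats refer to the second one. Let $h_n$ be the continuous piecewise affine function with $h_n(j\tau)=1$ if $j=n$ and $0$ otherwise, and put
$$
\mathcal D(t)=\sum_{n,k}h_n(t)\hat h_k(t)\GG(\rho^n,\hat\rho^k),\qquad\eps=\tau\Theta_\tau+\hat\tau\Theta_{\hat\tau}.
$$
By \eqref{square} and \eqref{equiv}, consecutive iterates are within $C\sqrt\eps$ for the distance $\sqrt\GG$. So each of the four values of $\GG$ entering $\mathcal D(t)$ is at most $C(\mathcal D(t)+\eps)$.

For $t\in(n\tau,(n+1)\tau)$ set $R(t)=R_n$ and
$$
\psi(t)=\sum_jh_j(t)\F(\rho^j)-\frac{\F(\rho^n)+\F(\rho^{n+1})}2 .
$$
Apply Proposition~\ref{prop:EVI} to each solution, with the iterates of the other one as $\nu$. Averaging and adding gives, for a.e. $t$,
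$$
2\mathcal D'\le\psi+\hat\psi+C(R+\hat R)+C\Lambda(\mathcal D+\eps).
$$
The function $\psi$ has zero mean on each time step, so $|\int_0^t\psi|\le\tau\Theta_\tau$. Also $\int_0^tR\le\tau\Theta_\tau$ and $\mathcal D(0)=0$. Gr\"onwall's lemma gives $\mathcal D\le C\eps$, whence
$$
\sup_{t\le T}\KFR^2(\rho^\tau(t),\rho^{\hat\tau}(t))\le C(\tau\Theta_\tau+\hat\tau\Theta_{\hat\tau}),
$$
with $C$ independent of $T$ if $\Lambda=0$. By Proposition~\ref{prop:sum} the family is Cauchy, and its limit is a weak solution by Theorem~\ref{th:CV}. Letting $\hat\tau\to0$ gives the estimates for $\rho^\tau$. Those for $\tilde\rho^\tau$ follow from $\FR_n^2\le2\tau\Theta_\tau$.
\end{proof}

\section{Optimality: three examples}\label{sec:ex}

We work in case (P) with $K=0$, and write $\mathrm{Err}(\tau)=\sup_{t\le1}\KFR(\rho^\tau(t),\rho(t))$. First, neither exponent in Theorem~\ref{th:rate} can be increased.

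\begin{prop}
Let $m>1$, $d\ge1$, $\Psi=0$, and let $\Omega$ be the unit ball.
\begin{itemize}
\item[(i)] For $\rho^0\equiv1$ and $\tau=1/N$ we have $\KFR(\rho^N,\rho(1))\ge c\tau$.
\item[(ii)] For each $\vartheta>\frac12$ there is a finite-energy datum with $\mathrm{Err}(\tau)\ge c\tau^\vartheta$ for small $\tau$.
\end{itemize}
\end{prop}
\begin{proof}
(i) By Jensen's inequality the $\MK$ step leaves constants unchanged. By \eqref{ELFR}, $s_n=\sqrt{\rho^n}$ solves $s_n-s_{n+1}=\tau f(s_{n+1})$ with $f(s)=\frac m{2(m-1)}s^{2m-1}$, and in the limit $s=\sqrt\rho$ solves $\dot s=-f(s)$. Since $f$ is increasing, $\int_{s_{n+1}}^{s_n}\rd s/f(s)\le\tau$, so $s_n\in[s(1),1]$. On this interval $f,f'\ge c$, and the bound improves to $\tau-c\tau^2$. Hence $s_N\ge s(1-c\tau)\ge s(1)+c'\tau$. Now use \eqref{dual1} with a constant test function.

(ii) Let $\rho^0=|x|^{-\gamma}$ with $0<\gamma<d/m$, and define $\eps$ by $\tau=\eps^{d+2-d/m}$. Since $\int\sigma^m\le C$, we may choose $x'$ in \eqref{smoothing} with $\sigma(x')\le C\eps^{-d/m}$. This gives $\rho^1\le\rho^{\frac12}\le C_1\eps^{-d/m}$. Define $R$ by $R^{-\gamma}=4C_1\eps^{-d/m}$, so that $\rho^1\le\rho^0/4$ on $B_R$. Then \eqref{dual1} with the test function $(R-|x|)_+$ yields
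$$
\KFR^2(\rho^0,\rho^1)\ge cR^{d+2-\gamma}=c'\tau^{\,\frac d{m\gamma}\cdot\frac{d+2-\gamma}{d+2-d/m}} .
$$
The exponent tends to $1$ as $\gamma\uparrow d/m$, and letting $t\downarrow0$ shows that $\mathrm{Err}(\tau)\ge\KFR(\rho^0,\rho^1)$.
\end{proof}

Our last example shows that the constants must depend on more than convexity and slope. Take $\Omega=(-2,2)$, $\Psi=-1$, $m\ge2$, and define $\rho_m^0$ by $U'(\rho_m^0)=(1-|x|)_+$. These energies are all geodesically $(-\frac12)$-convex for $\KFR$ \cite{LMS2}, and $\Sl(\rho_m^0)$ and $\F(\rho_m^0)-\inf\F$ are bounded uniformly in $m$. The mechanism below is akin to the failure of splitting for nonsmooth energies in \cite{MRS1}. The limit $m\to\infty$ of the scheme was studied in \cite{GLM}.

\begin{prop}
For this family, $\sup_{m\ge2}\mathrm{Err}_m(\tau)$ does not tend to $0$ as $\tau\to0$.
\end{prop}
\begin{proof}
Let $\bar\rho=\mathbf 1_{(-1,1)}$ and fix $\tau\le1$. The maximum principle in the proof of Lemma~\ref{lem:bounds} and \eqref{between} give $-1\le F'\le0$ along the scheme. Hence all iterates are at most $1$, and $\sigma\le\rho_*\le\min\{1,4\sigma\}$. Since $U(a)=aU'(a)/m$, minimality also gives $\MK_n^2\le2\tau\int U(\mu)\le8\tau/m$. As $\rho_m^0\to\bar\rho$, induction on $n$ shows that every iterate converges weakly to $\bar\rho$ as $m\to\infty$.

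If the statement were false, the exact solutions would therefore satisfy $\rho_m(t)\rightharpoonup\bar\rho$ for all $t\le1$. Take $\phi\in\mathcal C_c^\infty(\Omega)$ equal to $e^x$ on $[-1,1]$ in \eqref{weak}:
$$
\int_\Omega(\rho_m(1)-\rho_m^0)\phi=\int_0^1\!\!\int_\Omega\rho_m^m\Big(\phi''-\frac m{m-1}\phi\Big)+\int_0^1\!\!\int_\Omega\rho_m\phi .
$$
The left-hand side tends to $0$. So does the first term on the right, because $0\le\rho_m^m\le\rho_m$ and $\phi''=\phi$ on $[-1,1]$. The last term tends to $e-e^{-1}$, a contradiction.
\end{proof}

\end{document}
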